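\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cc}{\mathfrak C}
\newcommand{\BB}{\mathfrak B}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Oscillating Shear Flows and Patlak-Keller-Segel Systems]{Oscillating Shear Flows in Parabolic-parabolic Patlak-Keller-Segel Systems:\\ A Short Proof of Blow-up Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

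\begin{abstract}
S.~He proved that strong alternating shear flows prevent blow-up in the parabolic-parabolic Patlak-Keller-Segel system on the three-dimensional torus, for smooth data of any size. We give a short, self-contained proof. Our shears move the fluid back and forth, and in Lagrangian coordinates the time average of the diffusion operator is a large multiple of the Laplacian. One corrected $H^2$ energy and one Lyapunov function then give global regularity and exponential convergence to the constant state.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the parabolic-parabolic Patlak-Keller-Segel (PKS) system with advection on $\T^3=(\mathbb R/2\pi\mathbb Z)^3$:
\begin{equation}\label{PKS}
\left\{
\begin{aligned}
&\pa_t n+U_A\cdot\na n+\na\cdot(n\na\cc)=\Delta n,\\
&\pa_t\cc+U_A\cdot\na\cc=\Delta\cc+n-\overline n,\\
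&n(0)=n_\inn,\qquad \cc(0)=\cc_\inn.
\end{aligned}
\right.
\end{equation}
Cells of density $n$ climb the gradient of a chemical $\cc$ which they produce. Both are carried by a prescribed divergence-free field $U_A(t,x)$ of amplitude $A=\|U_A\|_{L^\infty}$. A bar denotes the spatial average. The averages of $n$ and $\cc$ are conserved. Adding a constant to $\cc$ leaves the equations unchanged, so we take $\overline{\cc_\inn}=0$.

The model without flow goes back to Patlak \cite{Patlak} and to Keller and Segel \cite{KS}. In three dimensions no bound on the mass rules out singularities: Winkler \cite{Winkler} constructed solutions in a ball which blow up and have any prescribed positive mass.

Kiselev and Xu \cite{KX} showed that stirring can prevent blow-up in the parabolic-elliptic model. Shear flows were treated by Bedrossian and He \cite{BH}, and general flows with small dissipation time by Iyer, Xu and Zlato\v s \cite{IXZ}. The parabolic-parabolic case is harder, because a strong flow also amplifies $\na\cc$. The first results, due to He \cite{He18} and to Zeng, Zhang and Zi \cite{ZZZ}, needed a smallness condition on the initial chemical gradient. He \cite[Theorem 1.1]{HeI} then proved that for arbitrary smooth data there are flows $U_A\in L^\infty_tC^\infty_x$ for which the solution of \eqref{PKS} is globally smooth. His flows are alternating shears, built on a construction of Elgindi. A companion paper \cite{HeII} treats shears in one direction under a mass restriction. Recently Chen, Cui, Wang and Zhang \cite{CCWZ} removed the smallness condition for a two-dimensional PKS-Navier-Stokes system near the Couette flow.

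We give a new proof of the theorem of \cite{HeI}, using the following flow. Fix once and for all a function
\[
\theta\in C_c^\infty((0,1)),\qquad \int_0^1\theta=0,\qquad \max|\theta'|=1 .
\]
With the convention $x_4=x_1$, set
\begin{equation}\label{xi}
\xi(\tau,x)=\sum_{i=1}^3\Big(\theta(\tau-2i+2)\sin x_{i+1}+\theta(\tau-2i+1)\cos x_{i+1}\Big)e_i,\qquad 0\le\tau\le6 .
\end{equation}
Extend $\xi$ to be $6$-periodic in $\tau$, and let $u=\pa_\tau\xi$. At most one of the six terms is nonzero at any time. Thus $u$ is a smooth, divergence-free, alternating shear flow with $\|u\|_{L^\infty}=1$.

\begin{theorem}\label{thm:main}
There are constants $\lambda,C_*\ge1$ and $\delta_*>0$, depending only on $\theta$, such that the flows
\begin{equation}\label{UA}
U_A(t,x)=A\,u(\lambda A^{2/3}t,x)
\end{equation}
have the following property. Let $n_\inn,\cc_\inn\in C^\infty(\T^3)$ with $\overline{\cc_\inn}=0$, and put
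\[
\BB=C_*\big(1+\|n_\inn\|_{H^2}^2\big)\exp\big\{C_*\|\cc_\inn\|_{H^2}^2\big\}.
\]
For every $A\ge\BB^{3/4}$, the system \eqref{PKS} has a unique smooth solution on $[0,\infty)\times\T^3$, and
\begin{equation}\label{decay}
\|n(t)-\overline n\|_{L^\infty}^2+\|\cc(t)\|_{L^\infty}^2\le\BB\,e^{-\delta_*A^{2/3}t},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{rmk}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{HeI}. The family \eqref{UA} does not depend on the data, it satisfies $\|U_A\|_{L^\infty}=A$ and $\|U_A\|_{L^\infty_tC^r_x}\le C_rA$ for every $r$, and every large enough amplitude works. In the time variable of \eqref{PKS}, the decay rate in \cite{HeI} is $A^{2/3-\zeta}$ with a small $\zeta>0$, measured in higher Sobolev norms. The intermediate results of that paper, such as enhanced dissipation for general shear profiles, are neither used nor reproved here.
\end{rmk}

\subsection{Sketch of the Proof}
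The flow \eqref{UA} displaces particles by a distance of order $a=A^{1/3}/\lambda$ and then returns each of them to its starting point. In coordinates that follow the particles, the transport terms disappear. The Laplacian becomes $a^2L$, where $L$ is a time-periodic sum of squares of vector fields whose coefficients are bounded independently of $a$. The term $\na\cdot(n\na\cc)$ also gains a factor $a^2$, but the production term $n-\overline n$ does not. So, relative to diffusion, the feedback of the cells on the chemical has size $a^{-2}$. Without that feedback, the chemical would solve a linear equation, and then so would the density.

The operator $L$ is not elliptic uniformly in $a$. However, since $\sin^2+\cos^2=1$, its time average is exactly $\kappa\Delta$, with $\kappa$ bounded below. We add a small corrector to the $H^2$ energy, which allows us to use this average in place of $L$. The result is a linear differential inequality, uniform in $a$ and without loss of derivatives. We apply it once to the density and once to the chemical. The dissipation of the chemical is precisely the quantity that drives the growth of the density, and the two cancel in a suitable Lyapunov function.

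The proof in \cite{HeI} first establishes $L^2$ enhanced dissipation and upgrades it to time-weighted Sobolev norms. It then splits the solution into streamwise averages and remainders, splits the chemical once more, and passes through several time phases, giving up derivatives on the way. None of these steps is needed here.

Several ingredients come from earlier work. Alternating the direction of the shear is taken from \cite{HeI}, which follows He and Kiselev \cite{HK}. Our Lagrangian derivatives are the analogues of the commuting vector fields of \cite{HeI}. The increase of effective diffusivity by an oscillating shear is classical \cite{YRG}. Averaging the diffusion operator in Lagrangian coordinates is the method of Krol \cite{Krol}; see Karrasch and Schilling \cite{KaS} for its history. Our corrector is an instance of the perturbed Lyapunov function method \cite{Kushner}, and it plays the role of the cross term in hypocoercivity \cite{Villani}. The commutator estimate is of the type used for degenerate parabolic equations \cite{OR}. A large initial chemical is controlled through a time-integrable Gr\"onwall coefficient in \cite{HeI,CCWZ}, and our Lyapunov function is a differential form of that idea. Finally, there is a stochastic parallel in \cite{FGL}, where transport noise delays blow-up by producing a large Laplacian in a scaling limit.

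\subsection{Notation}
All functions are real valued. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\T^3)$, and we use the norm
\[
\|f\|_{H^2}^2=\|f\|_2^2+\|\Delta f\|_2^2=\ip{(1+\Delta^2)f}{f}.
\]
Recall that $H^s(\T^3)$ is an algebra and embeds in $L^\infty$ for $s\ge2$, and that $\|f\|_2\le\|\Delta f\|_2$ if $\overline f=0$. Sums in $j$ run over $\{1,2,3\}$. Outside the appendix, constants depend only on $\theta$. In particular they do not depend on time, on the data, or on the parameters $A$, $a$, $\nu$. An unnumbered $C$ may vary between occurrences.

\section{Road Map}\label{sec:road}

We state three results and deduce Theorem \ref{thm:main} from them.

\subsection{Linear Theory in Lagrangian Coordinates}
For $a\ge1$, define
\[
X_\tau(x)=x+a\,\xi(\tau,x),\qquad Z_j=a^{-1}\pa_j-(\pa_j\xi)\cdot\na,\qquad L=\sum_jZ_j^2 .
\]
The operators $Z_j$ and $L$ depend on $\tau$ and are $6$-periodic.

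\begin{lem}\label{lem:lag}
Each $X_\tau$ is a volume-preserving diffeomorphism of $\T^3$, and $X_0$ is the identity. Each $Z_j$ is skew-symmetric on $L^2$. For smooth $f(\tau,x)$,
\begin{equation}\label{chain}
(\pa_\tau f+a\,u\cdot\na f)\circ X_\tau=\pa_\tau(f\circ X_\tau),\qquad (\pa_jf)\circ X_\tau=a\,Z_j(f\circ X_\tau).
\end{equation}
Moreover,
\begin{equation}\label{avg}
\frac16\int_0^6L\,d\tau=\kappa\Delta,\qquad\text{where}\quad \kappa=\kappa_0+a^{-2},\quad \kappa_0=\frac16\int_0^1\theta^2>0 .
\end{equation}
\end{lem}

The linear estimate is expressed in terms of the quantity
\[
\NN[f]^2=\|f\|_{H^2}^2+\sum_j\|Z_jf\|_{H^2}^2 .
\]

\begin{theorem}\label{thm:lin}
There are constants $\nu_0\in(0,1]$ and $B\ge1$ with the following property. For all $a\ge1$ and $0<\nu\le\nu_0$, there is a quadratic form $\EE$, depending smoothly on $\tau$, such that
\begin{equation}\label{equiv}
\tfrac12\|f\|_{H^2}^2\le\EE[f]\le B\|f\|_{H^2}^2 ,
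\end{equation}
and such that, whenever $f,F_j,g$ are smooth, $\overline f=0$ and
\begin{equation}\label{lin}
\pa_\tau f=\nu\Big(Lf+\sum_jZ_jF_j+g\Big),
\end{equation}
one has
\begin{equation}\label{linest}
\frac1\nu\frac d{d\tau}\EE[f]+\frac14\,\NN[f]^2\le B\Big(\sum_j\|F_j\|_{H^2}^2+\|g\|_{H^2}^2\Big).
\end{equation}
\end{theorem}

\subsection{Nonlinear Theory in Lagrangian Coordinates}
Let $(n,\cc)$ be a smooth solution of \eqref{PKS} with the flow \eqref{UA}, and set
\begin{equation}\label{param}
\tau=\lambda A^{2/3}t,\qquad a=A^{1/3}/\lambda,\qquad \nu=\lambda^{-3}.
\end{equation}
Dividing \eqref{PKS} by $\lambda A^{2/3}=a^2/\nu$ gives
\[
\pa_\tau n+a\,u\cdot\na n=\nu a^{-2}\big(\Delta n-\na\cdot(n\na\cc)\big),\qquad
\pa_\tau\cc+a\,u\cdot\na\cc=\nu a^{-2}\big(\Delta\cc+n-\overline n\big).
\]
By Lemma \ref{lem:lag}, the functions $\rho=(n-\overline n)\circ X_\tau$ and $c=\cc\circ X_\tau$ have zero average and solve
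\begin{equation}\label{LPKS}
\left\{
\begin{aligned}
&\pa_\tau\rho=\nu\Big(L\rho-\sum_jZ_j\big((\overline n+\rho)Z_jc\big)\Big),&&\rho(0)=n_\inn-\overline n,\\
&\pa_\tau c=\nu\big(Lc+a^{-2}\rho\big),&&c(0)=\cc_\inn .
\end{aligned}
\right.
\end{equation}

\begin{pro}\label{pro:nl}
There are constants $C_0\ge1$ and $\delta>0$ with the following property. Suppose that $0<\nu\le\nu_0$ and
\[
a^4\ge\BB_0:=C_0\big(1+\|n_\inn\|_{H^2}^2\big)\exp\big\{C_0\|\cc_\inn\|_{H^2}^2\big\}.
\]
Then every smooth solution of \eqref{LPKS} with $\overline\rho=\overline c=0$ satisfies, on its interval of existence,
\begin{equation}\label{nlest}
\|\rho(\tau)\|_{H^2}^2+\|c(\tau)\|_{H^2}^2\le\BB_0\,e^{-\delta\nu\tau}.
\end{equation}
\end{pro}

\subsection{Suppression of Blow-up}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=\nu_0^{-1/3}$, so that $\nu=\nu_0$. Take $C_*=C_0\max\{\lambda^4,C_S\}$, where $C_S$ is the constant in $\|f\|_{L^\infty}^2\le C_S\|f\|_{H^2}^2$. If $A\ge\BB^{3/4}$, then $a^4=A^{4/3}\lambda^{-4}\ge\BB_0\ge1$.

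Lemma \ref{lem:loc} provides a unique maximal smooth solution on an interval $[0,T_*)$, and \eqref{nlest} holds for it. By \eqref{chain},
\[
\|n-\overline n\|_2=\|\rho\|_2,\qquad \|\Delta n\|_2=a^2\|L\rho\|_2\le Ca^2\|\rho\|_{H^2}.
\]
Hence $\|n\|_{H^2}$ is bounded on $[0,T_*)$, and Lemma \ref{lem:loc} gives $T_*=\infty$. Composition with $X_\tau$ preserves the $L^\infty$ norm, and $\nu\tau=\lambda^{-2}A^{2/3}t$. So \eqref{nlest} implies \eqref{decay} with $\delta_*=\delta\lambda^{-2}$.
\end{proof}

Lemma \ref{lem:lag} and Theorem \ref{thm:lin} are proved in Section \ref{sec:lin}, and Proposition \ref{pro:nl} in Section \ref{sec:nl}. The standard local theory is in Appendix \ref{app}.

\section{Linear Theory}\label{sec:lin}

\subsection{Oscillating Shear Flows}
\begin{proof}[Proof of Lemma \ref{lem:lag}]
On each interval $\ell\le\tau\le\ell+1$ with integer $\ell$, we have
\[
\xi=\theta(\tau-\ell)\,\psi(x_k)\,e_i,\qquad k\equiv i+1\pmod 3,\qquad\psi\in\{\sin,\cos\}.
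\]
Thus $X_\tau$ translates $x_i$ by a function of $x_k$. It is a volume-preserving diffeomorphism, and it is the identity when $\tau$ is an integer. Since it fixes $x_k$, we have $\pa_\tau X_\tau=a\,u(\tau,X_\tau)$, which is the first identity in \eqref{chain}.

On the same interval,
\[
Z_k=a^{-1}\pa_k-\theta\psi'\pa_i,\qquad Z_j=a^{-1}\pa_j\quad(j\ne k).
\]
These vector fields are divergence-free, hence skew-symmetric. The chain rule gives $\pa_j(f\circ X_\tau)=(\pa_jf)\circ X_\tau$ for $j\ne k$, and $\pa_k(f\circ X_\tau)=(\pa_kf+a\theta\psi'\pa_if)\circ X_\tau$. This proves the second identity in \eqref{chain}. Finally,
\[
L=a^{-2}\Delta-a^{-1}\theta\,\big(2\psi'\pa_i\pa_k+\psi''\pa_i\big)+\theta^2(\psi')^2\pa_i^2 .
\]
The middle term integrates to zero in $\tau$ because $\int\theta=0$. In one period each direction $i$ occurs once with $\psi=\sin$ and once with $\psi=\cos$. The corresponding two integrals of the last term add up to $(\int\theta^2)\,\pa_i^2$. Summing over $i$ gives \eqref{avg}.
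\end{proof}

\subsection{Enhanced Dissipation in $H^2$}
Call $P=\sum_{|\alpha|\le k}p_\alpha(\tau,x)\pa_x^\alpha$ \emph{admissible of order $k$} if, for every $r$, the norms $\|p_\alpha(\tau,\cdot)\|_{C^r}$ are bounded uniformly in $\tau$ and in $a\ge1$. Products of admissible operators are admissible, and the orders add. The $Z_j$ are admissible of order one. Define
\begin{equation}\label{R}
R(\tau)=\int_0^\tau\big(L(\sigma)-\kappa\Delta\big)\,d\sigma .
\end{equation}
This operator is symmetric. By \eqref{avg} it is $6$-periodic, and therefore admissible of order two.

\begin{lem}\label{lem:cm}
If $P$ is admissible of order $k\le4$, then, with $C$ depending only on the bounds for the coefficients of $P$ and on $\theta$,
\begin{equation}\label{cm}
\|Pf\|_{H^{2-k}}+\big\|[Z_j,P]f\big\|_{H^{2-k}}\le C\|f\|_{H^2},\qquad \|Z_jPf\|_{H^{2-k}}\le C\,\NN[f].
\end{equation}
\end{lem}

\begin{proof}
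Multiplication by a $C^2$ function is bounded on $H^s$ for $s=0,1,2$, and by duality for $s=-1,-2$. So $P$ is bounded from $H^2$ to $H^{2-k}$. The terms of order $k+1$ cancel in $[Z_j,P]$, so this commutator is also admissible of order $k$. This proves the first bound. The second follows from $Z_jPf=PZ_jf+[Z_j,P]f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $0<\nu\le1$. Write $\NN=\NN[f]$ and
\[
h=\sum_jZ_jF_j+g,\qquad \FF^2=\sum_j\|F_j\|_{H^2}^2+\|g\|_{H^2}^2,\qquad \DD^2=\sum_j\|Z_jf\|_2^2 .
\]
Let $P$ be admissible of order four. For any smooth $F$, skew-symmetry and \eqref{cm} give $|\ip{Pf}{Z_jF}|=|\ip{Z_jPf}{F}|\le C\NN\|F\|_{H^2}$, and $|\ip{Pf}{g}|\le C\NN\|g\|_{H^2}$. Taking $F=Z_jf$ and $F=F_j$, we obtain
\begin{equation}\label{pair}
|\ip{Pf}{Lf}|\le C\NN^2,\qquad |\ip{Pf}{h}|\le C\NN\FF .
\end{equation}

\smallskip\noindent\textbf{Step \#1: The $L^2$ and $H^2$ energies.}
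Pairing \eqref{lin} with $f$ and using \eqref{pair} with $P=1$ gives
\begin{equation}\label{e0}
\frac1\nu\frac d{d\tau}\|f\|_2^2\le-2\DD^2+C\NN\FF .
\end{equation}
Next take $P=1+\Delta^2$. By \eqref{cm} and Young's inequality,
\[
\ip{Pf}{Lf}=-\sum_j\|Z_jf\|_{H^2}^2-\sum_j\ip{[Z_j,P]f}{Z_jf}\le-\frac12\sum_j\|Z_jf\|_{H^2}^2+C\|f\|_{H^2}^2 .
\]
Since $\overline f=0$, we have $\|f\|_{H^2}^2\le2\|\Delta f\|_2^2$. Together with \eqref{pair}, this gives
\begin{equation}\label{e2}
\frac1\nu\frac d{d\tau}\|f\|_{H^2}^2\le-\NN^2+C_1\|\Delta f\|_2^2+C\NN\FF .
\end{equation}

\smallskip\noindent\textbf{Step \#2: The corrector.}
We now produce a term that absorbs $C_1\|\Delta f\|_2^2$. By \eqref{R}, \eqref{lin} and the symmetry of $R$,
\[
\frac d{d\tau}\ip{Rf}{\Delta f}=-\kappa\|\Delta f\|_2^2+\ip{Lf}{\Delta f}+\nu\,\ip{(\Delta R+R\Delta)f}{Lf+h}.
\]
Using \eqref{cm} with $P=\Delta$, we have $\ip{Lf}{\Delta f}=-\sum_j\ip{Z_jf}{Z_j\Delta f}\le C\DD\NN$. The last term is estimated by \eqref{pair} with $P=\Delta R+R\Delta$. Therefore
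\begin{equation}\label{ec}
\frac d{d\tau}\ip{Rf}{\Delta f}\le-\kappa_0\|\Delta f\|_2^2+C_2\DD\NN+C_2\nu\NN^2+C\NN\FF .
\end{equation}
Also, by \eqref{cm}, $|\ip{Rf}{\Delta f}|\le C_3\|f\|_{H^2}^2$ for every $f\in H^2$.

\smallskip\noindent\textbf{Step \#3: Conclusion.}
Choose
\[
K=\frac{C_1}{\kappa_0},\qquad \Lambda=\frac{(KC_2)^2}2,\qquad \nu_0=\min\Big\{1,\frac1{4KC_2},\frac1{2KC_3}\Big\},
\]
and for $\nu\le\nu_0$ define
\[
\EE[f]=\|f\|_{H^2}^2+\Lambda\|f\|_2^2+K\nu\,\ip{Rf}{\Delta f}.
\]
Since $KC_3\nu\le\frac12$, the bounds \eqref{equiv} hold for any $B\ge\frac32+\Lambda$. Add \eqref{e2}, $\Lambda$ times \eqref{e0}, and $K$ times \eqref{ec}. The terms containing $\|\Delta f\|_2^2$ cancel. Moreover $KC_2\DD\NN\le\frac14\NN^2+2\Lambda\DD^2$ and $KC_2\nu\le\frac14$. Hence
\[
\frac1\nu\frac d{d\tau}\EE[f]\le-\frac12\NN^2+C\NN\FF\le-\frac14\NN^2+C\FF^2 ,
\]
which is \eqref{linest} once $B$ is large enough.
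\end{proof}

\section{Nonlinear Theory}\label{sec:nl}

\begin{proof}[Proof of Proposition \ref{pro:nl}]
Let a dot denote $\nu^{-1}\,d/d\tau$, and set
\[
y=\EE[\rho],\qquad z=\EE[c],\qquad m=1+\overline n^{\,2},\qquad \delta=\frac1{8B}.
\]
By \eqref{equiv}, $\delta\,\EE[f]\le\frac18\NN[f]^2$ for every $f$.

\smallskip\noindent\textbf{Step \#1: Two differential inequalities.}
Apply Theorem \ref{thm:lin} to $\rho$, with $F_j=-(\overline n+\rho)Z_jc$ and $g=0$. Apply it also to $c$, with $F_j=0$ and $g=a^{-2}\rho$. Since $H^2$ is an algebra,
\[
\sum_j\|(\overline n+\rho)Z_jc\|_{H^2}^2\le C(m+y)\,\NN[c]^2,\qquad \|a^{-2}\rho\|_{H^2}^2\le2a^{-4}y .
\]
So, for a constant $B_1\ge1$,
\begin{equation}\label{yz}
\dot y\le-2\delta y+B_1(m+y)\,\NN[c]^2,\qquad \dot z\le-\delta z-\tfrac18\,\NN[c]^2+B_1a^{-4}y .
\end{equation}

\smallskip\noindent\textbf{Step \#2: The Lyapunov function.}
Let $\mu=8B_1$ and
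\[
W=(m+y)e^{\mu z}-m=ye^{\mu z}+m(e^{\mu z}-1).
\]
The inequalities $r\le e^r-1\le re^r$ for $r\ge0$ give
\begin{equation}\label{Wbd}
y+z\le W\le e^{\mu z}(y+m\mu z).
\end{equation}
When we differentiate $W$ and insert \eqref{yz}, the terms containing $\NN[c]^2$ cancel:
\[
\dot W=e^{\mu z}\big(\dot y+\mu(m+y)\dot z\big)\le e^{\mu z}\Big(-2\delta y-\delta m\mu z+\mu B_1a^{-4}(m+y)\,y\Big).
\]
Since $m+y\le m+W$, it follows from \eqref{Wbd} that
\begin{equation}\label{boot}
\dot W\le-\delta W\qquad\text{whenever}\qquad m+W\le\frac{\delta a^4}{\mu B_1}.
\end{equation}

\smallskip\noindent\textbf{Step \#3: Conclusion.}
By \eqref{equiv},
\[
m+W(0)\le C\big(1+\|n_\inn\|_{H^2}^2\big)\exp\big\{\mu B\|\cc_\inn\|_{H^2}^2\big\}.
\]
We can therefore fix $C_0$, independently of the data, so that $\BB_0\ge2\mu B_1\delta^{-1}(m+W(0))$. If $a^4\ge\BB_0$, the condition in \eqref{boot} holds strictly at $\tau=0$. As long as it holds, $W$ does not increase. By continuity it holds on the whole interval of existence, and so $W(\tau)\le W(0)e^{-\delta\nu\tau}$. Finally, \eqref{equiv} and \eqref{Wbd} give
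\[
\|\rho\|_{H^2}^2+\|c\|_{H^2}^2\le2W\le\BB_0\,e^{-\delta\nu\tau}.\qedhere
\]
\end{proof}

\appendix
\section{Local Existence and Continuation}\label{app}

The following lemma is standard, and we include its proof for completeness. Constants here may depend on the flow and on the length of the time interval.

\begin{lem}\label{lem:loc}
Let $U_A$ be smooth on $[0,\infty)\times\T^3$, and let $n_\inn,\cc_\inn\in C^\infty(\T^3)$. Then \eqref{PKS} has a unique maximal solution in $C^\infty([0,T_*)\times\T^3)$, with $0<T_*\le\infty$. If $T_*<\infty$, then $\sup_{t<T_*}\|n(t)\|_{H^2}=\infty$.
\end{lem}

\begin{proof}
Let $Y^s=H^s\times H^{s+1}$ and $w=(n,\cc)$. Write \eqref{PKS} as
\[
w(t)=e^{t\Delta}w(0)+\int_0^te^{(t-t')\Delta}G(t',w(t'))\,dt',\qquad
G=\big(-U_A\cdot\na n-\na\cdot(n\na\cc),\ -U_A\cdot\na\cc+n-\overline n\big).
\]
For real $s\ge2$ the space $H^s$ is an algebra. So $G(t,\cdot):Y^s\to Y^{s-1}$ is Lipschitz on bounded sets, locally uniformly in $t$. By Plancherel's identity, $e^{t\Delta}$ maps $Y^{s-1}$ to $Y^{s-1+\sigma}$ with norm at most $C(1+t^{-\sigma/2})$. This bound is locally integrable in $t$ for $0\le\sigma<2$.

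With $s=2$ and $\sigma=1$, the contraction principle gives a unique maximal solution $w\in C([0,T_*);Y^2)$, whose $Y^2$ norm is unbounded if $T_*<\infty$. With $\sigma=3/2$, the integral equation shows that $w\in C([0,T];Y^s)$ implies $w\in C([0,T];Y^{s+1/2})$ for $T<T_*$. By iteration $w$ is smooth in $x$, and then, by the equations, in $(t,x)$.

Suppose that $T_*<\infty$ and that $\|n\|_{H^2}$ is bounded. The $H^3$ energy estimate for the chemical reads
\[
\frac d{dt}\|\cc\|_{H^3}^2\le C\|\cc\|_{H^3}^2+C\|{-U_A}\cdot\na\cc+n-\overline n\|_{H^2}^2\le C\big(\|\cc\|_{H^3}^2+\|n\|_{H^2}^2\big).
\]
By Gr\"onwall's inequality, $w$ is bounded in $Y^2$ on $[0,T_*)$. This is a contradiction.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BH} J.~Bedrossian and S.~He, Suppression of blow-up in Patlak-Keller-Segel via shear flows, \emph{SIAM J. Math. Anal.} 49 (2017), 4722--4766; erratum, 50 (2018), 6365--6372.

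\bibitem{CCWZ} X.~Chen, S.~Cui, W.~Wang and Y.~Zhang, Blow-up suppression for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system, arXiv:2610.41507, 2026.

\bibitem{FGL} F.~Flandoli, L.~Galeati and D.~Luo, Delayed blow-up by transport noise, \emph{Comm. Partial Differential Equations} 46 (2021), 1757--1788.

\bibitem{He18} S.~He, Suppression of blow-up in parabolic-parabolic Patlak-Keller-Segel via strictly monotone shear flows, \emph{Nonlinearity} 31 (2018), 3651--3688.

\bibitem{HeI} S.~He, Time-dependent flows and their applications in parabolic-parabolic Patlak-Keller-Segel systems. Part I: Alternating flows, arXiv:2405.02562, 2024.

\bibitem{HeII} S.~He, Time-dependent shear flows and their applications in parabolic-parabolic Patlak-Keller-Segel systems, \emph{Nonlinearity} 38 (2025), 035029.

\bibitem{HK} S.~He and A.~Kiselev, Stirring speeds up chemical reaction, \emph{Nonlinearity} 35 (2022).

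\bibitem{IXZ} G.~Iyer, X.~Xu and A.~Zlato\v s, Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs, \emph{Trans. Amer. Math. Soc.} 374 (2021), 6039--6058.

\bibitem{KaS} D.~Karrasch and N.~Schilling, A Lagrangian perspective on nonautonomous advection-diffusion processes in the low-diffusivity limit, arXiv:2102.04777, 2021.

\bibitem{KS} E.~F.~Keller and L.~A.~Segel, Model for chemotaxis, \emph{J. Theor. Biol.} 30 (1971), 225--234.

\bibitem{KX} A.~Kiselev and X.~Xu, Suppression of chemotactic explosion by mixing, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem{Krol} M.~S.~Krol, On the averaging method in nearly time-periodic advection-diffusion problems, \emph{SIAM J. Appl. Math.} 51 (1991), 1622--1637.

\bibitem{Kushner} H.~J.~Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.

\bibitem{OR} O.~A.~Oleinik and E.~V.~Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, 1973.

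\bibitem{Patlak} C.~S.~Patlak, Random walk with persistence and external bias, \emph{Bull. Math. Biophys.} 15 (1953), 311--338.

\bibitem{Villani} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem{Winkler} M.~Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.

\bibitem{YRG} W.~R.~Young, P.~B.~Rhines and C.~J.~R.~Garrett, Shear-flow dispersion, internal waves and horizontal mixing in the ocean, \emph{J. Phys. Oceanogr.} 12 (1982), 515--527.

\bibitem{ZZZ} L.~Zeng, Z.~Zhang and R.~Zi, Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow, \emph{J. Funct. Anal.} 280 (2021), 108967.

\end{thebibliography}

\end{document}
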